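\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sv}{\mathsf v}
\newcommand{\sg}{\mathsf g}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}

\title{Scaled penalization of Brownian motion with drift\\ by its convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We penalize Brownian motion with drift $h$ in $\R^d$, $d\ge2$, by $\nu$ times the normalized mean width of its convex hull. This is the law of a drifted Brownian motion conditioned to survive among Poissonian hyperplanes, and for $d=1$ it is range penalization. We find the scaling limit in every phase. For $h<\nu$ the hull has a deterministic shape of size $t^{1/3}$. At $h=\nu$ the motion is superdiffusive: the hull has length $t^{3/5}$ and width $t^{2/5}$, and both its shape and the path along it are explicit. We also describe the whole critical window. For $h>\nu$ the motion is ballistic, but its transversal fluctuations converge to a non-Gaussian process singular to Brownian motion. The partition function then carries a power law correction whose exponent varies continuously and diverges at the transition. For local self-attractive potentials in $d\ge2$, by contrast, the critical motion is known to be ballistic with Gaussian fluctuations.
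\end{abstract}

\section{Introduction}

A penalization reweights Wiener measure by a functional of the path up to time $t$ and then lets $t\to\infty$, see \cite{RY09}. In a \emph{scaled} penalization the entire path on $[0,t]$ is rescaled while the limit is taken. Panzo \cite{Pan18} determined these limits for the weights of \cite{RVY05}, which involve the running maximum and a drift, and found new processes on the critical lines. He singled out the range of a drifted Brownian motion as a natural next weight. Here we study the multidimensional form of that weight, in which the running maximum is taken in all directions at once.

Let $X$ be the canonical process in $\R^d$ under Wiener measure $P_0$, and let $K_t$ be the convex hull of $X([0,t])$. Write points as $z=(z^1,z^\perp)\in\R\times\R^{d-1}$ and put $e=(1,0)$. Let $\sigma$ be the rotation invariant measure on the unit sphere with $\int(\theta^1)_+\,\sigma(\mathrm d\theta)=1$. For a compact convex set $K$ define
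\[
H_K(\theta)=\max_{z\in K}\theta\cdot z,\qquad W(K)=\int H_K\dd\sigma .
\]
So $W$ is the mean width, normalized to give the length of a segment. In particular $W(K)\ge\operatorname{diam}K$. For $d=1$ the variable $W(K_t)$ is the range, and for $d=2$ it is half the perimeter of the hull.

\begin{definition}
For $\nu>0$ and $h\ge0$, the weight, partition function and Gibbs measure are
\[
\Gamma_t=\exp\big(-\nu W(K_t)+hX^1_t\big),\qquad Z_t=E_0[\Gamma_t],\qquad \mathrm dQ_t=Z_t^{-1}\Gamma_t\dd P_0 .
\]
\end{definition}

This is also a trapping model. Take the hyperplanes $\{z:\theta\cdot z=u\}$, where $(\theta,u)$ runs over a Poisson process of intensity $\nu\,\sigma(\mathrm d\theta)\dd u$, $u>0$. A path from $0$ avoids all of them up to time $t$ with probability $\exp(-\nu W(K_t))$. By Girsanov's theorem, $e^{-h^2t/2}Z_t$ is the annealed survival probability of Brownian motion with drift $he$, and $Q_t$ is its law given survival.

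For $d=1$ the traps are points. The cases $h=0$ and $0<h<\nu$ were treated by Schmock \cite{Sch90} and Povel \cite{Pov95}. At the critical drift the motion is diffusive.

\begin{thmL}[Kolb--Savov \cite{KS17}]\label{A}
Let $d=1$ and $h=\nu$. Then $Z_t\sim1/(\nu^2t)$, and under $Q_t$ the variable $X_t/\sqrt t$ has a nondegenerate limit law.
\end{thmL}

In higher dimensions the literature concerns bounded traps and their lattice analogues. The transition from sub-ballistic to ballistic motion goes back to \cite{EL87}, see also \cite{Szn98}, and the subcritical lattice walk is described in \cite{DFSX20}. The supercritical walk has Gaussian fluctuations \cite{IV08}, and this persists at the transition.

\begin{thmL}[Ioffe--Velenik \cite{IV12}]\label{B}
Weight simple random walk $S$ on $\mathbb Z^d$, $d\ge2$, by $\exp(h\cdot S_n-\sum_x\phi(\ell_n(x)))$. Here $\ell_n$ is the local time, and $\phi$ is nondecreasing and subadditive, with $\phi(0)=0<\phi(1)$. At every critical drift the walk has nonzero velocity and its endpoint satisfies a central limit theorem.
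\end{thmL}

For hyperplane traps the closest work is that of Goldman \cite{Gol98}. He treated $d=2$ and $h=0$, obtaining the asymptotics of the Laplace transform of the perimeter and showing that small Brownian hulls are nearly circular. We know of no earlier result with $d\ge2$ and $h>0$. We show that the critical behavior is that of neither Theorem \ref{A} nor Theorem \ref{B}.

\subsection{Main Results}

From now on $d\ge2$ and $m=d-1$. There are three phases. In the table, length is measured along the drift and width across it.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
\textbf{Phase}&$\log Z_t$&\textbf{Length}&\textbf{Width}&\textbf{Limit}&\textbf{Theorem}\\\hline
$h<\nu$&$-ct^{1/3}$&$t^{1/3}$&$t^{1/3}$&convex body&\ref{T1}\\\hline
$h=\nu$&$-ct^{1/5}$&$t^{3/5}$&$t^{2/5}$&explicit spindle&\ref{T2}\\\hline
$h>\nu$&$\frac12(h-\nu)^2t-\kappa\log t$&$t$&$t^{1/2}$&non-Gaussian process&\ref{T3}, \ref{T4}\\\hline
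\end{tabular}
\end{center}

Let $\lambda(K)$ be the principal Dirichlet eigenvalue of $-\frac12\Delta$ in the interior of $K$, with $\lambda(K)=\infty$ if the interior is empty. Convex sets carry the Hausdorff metric.

\begin{thm}\label{T1}
Let $0\le h<\nu$. The functional
\[
\Phi(K)=\lambda(K)+\nu W(K)-h\big(H_K(e)+H_K(-e)\big)
\]
has a minimizer $K_*$, unique up to translation, and $t^{-1/3}\log Z_t\to-\Phi(K_*)$. If $h=0$, then $K_*$ is a ball and $t^{-1/3}K_t\to K_*$ modulo translations, in $Q_t$-probability. If $h>0$, then $K_*$ is a body of revolution with a single extreme point in each of the directions $\pm e$. Place the one in direction $-e$ at the origin and call the other $z_*$. Then $t^{-1/3}(K_t,X_t)\to(K_*,z_*)$ in $Q_t$-probability.
\end{thm}

We next describe the critical limit. Let $j$ be the first positive zero of the Bessel function $J_{m/2-1}$, so that the unit ball of $\R^m$ has eigenvalue $j^2/2$. Put $b=\nu m$ and fix $a\in\R$. For $0<r\le\vr$ define a speed and a slope
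\[
\sv_\vr(r)=\sqrt{j^2(r^{-2}-\vr^{-2})+a_+^2},\qquad \sg_\vr(r)=\sqrt{2(\sv_\vr(r)-a)/b},
\]
and set
\[
T(\vr)=2\int_0^\vr\frac{\mathrm dr}{\sv_\vr\sg_\vr},\qquad F(\vr)=\frac{j^2}{2\vr^2}-\frac{a_+^2}2+2b\int_0^\vr\sg_\vr\dd r .
\]
By Lemma \ref{LF}, $F$ has a unique minimizer $\rho$, and $T=T(\rho)\le1$. Define $R:[0,1]\to[0,\rho]$ by
\[
\int_0^{R(s)}\frac{\mathrm dr}{\sv_\rho\sg_\rho}=s\ \text{ on }[0,T/2],\qquad R=\rho\ \text{ on }[T/2,1/2],\qquad R(1-s)=R(s).
\]
The limit path and the limit \emph{spindle} are
\[
x_*(s)=\int_0^s\sv_\rho(R(u))\dd u,\qquad C_*=\{(x_*(s),y):0\le s\le1,\ |y|\le R(s)\}.
\]

\begin{thm}\label{T2}
Let $h=\nu+at^{-2/5}$. Then $t^{-1/5}\log Z_t\to-F(\rho)$, and
\[
\Big(t^{-3/5}X^1_{\bullet t},\ \big\{(t^{-3/5}z^1,t^{-2/5}z^\perp):z\in K_t\big\}\Big)\longrightarrow(x_*,C_*)
\]
in $Q_t$-probability. Any fixed deviation has probability at most $\exp(-ct^{1/5})$ for some $c>0$ and all large $t$. At the critical point $a=0$,
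\[
\rho=\Big(\frac{8\pi j^3}{b\,\Gamma(1/4)^4}\Big)^{1/5},\qquad F(\rho)=\frac{5j^2}{2\rho^2},\qquad x_*(1)=\frac{8\pi^2j}{\rho\,\Gamma(1/4)^4},
\]
and, with $I_z$ the regularized incomplete beta function, the first half of the limit is
\[
s=\tfrac12I_z\big(\tfrac54,\tfrac14\big),\qquad x_*(s)=\tfrac12x_*(1)\,I_z\big(\tfrac34,\tfrac34\big),\qquad R(s)=\rho\sqrt z,\qquad0\le z\le1 .
\]
\end{thm}

\begin{rem}
The exponents come from balancing three costs. A hull of length $L$ and width $w$ costs $L^2/t$ to traverse, $t/w^2$ to stay inside, and $w^2/L$ in excess mean width. The window has its own transition at $a=0$. For $a\ge0$ we have $T=1$. For $a<0$ we have $T<1$, and the limit path rests at the widest section for a fraction $1-T$ of the time.
\end{rem}

In the ballistic phase put
\[
v=h-\nu,\qquad \ga=\frac{\nu m}{h-\nu}.
\]
The limit involves an $\R^m$-valued process $Y^\ga$ on $[0,1]$. Informally, it is Brownian motion weighted by $\exp\big(-\frac\ga2\av{\int_0^1c_\om'(s)^2\dd s}\big)$. Here $c_\om$ is the least concave majorant of the coordinate in direction $\om$, and $\av\cdot$ averages over unit vectors $\om\in\R^m$. This energy is infinite, so we define $Y^\ga$ rigorously as a unique Gibbs measure in Section \ref{Sgibbs}.

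\begin{thm}\label{T3}
Let $h>\nu$. Under $Q_t$, the process $(X_{st}-vst\,e)/\sqrt t$, $0\le s\le1$, converges weakly to $(B^1,Y^\ga)$, where $B^1$ is a standard Brownian motion independent of $Y^\ga$. The law of $Y^\ga$ depends only on $d$ and $\ga$. It is not Gaussian, and it is singular with respect to Wiener measure.
\end{thm}

\begin{thm}\label{T4}
Let $h>\nu$. There is a slowly varying function $L$ such that
\[
Z_t=e^{v^2t/2}\,t^{-\kappa(\ga)}L(t).
\]
The function $\kappa$ depends only on $d$ and is a concave increasing bijection of $(0,\infty)$. It satisfies $\kappa(\ga)\le\min(\ga/2,\,j\sqrt{\ga+1})$, and $\kappa(\ga)\sim j\sqrt\ga$ as $\ga\to\infty$.
\end{thm}

\begin{rem}
The velocity is $(h-\nu)_+$ in all phases, so the transition is continuous. As $h\downarrow\nu$, the exponent $\kappa$ diverges like $(h-\nu)^{-1/2}$.
\end{rem}

\subsection{Notation}
The bullet $\bullet$ is a time variable in $[0,1]$ and $\|\cdot\|$ is the supremum norm. We write $B$ for a standard Brownian motion in $\R^d$ on $[0,1]$, with law $P$ and expectation $E$, and $\widehat B_s=B_1-B_{1-s}$ for its reversal. Expectation under a measure $\mu$ is $\mu[\cdot]$. The average $\av\cdot$ is over the unit sphere of $\R^m$, which is $\{\pm1\}$ when $m=1$. The closed $\de$-neighborhood of $C$ is $C^\de$, and $C[\xi]=\{y:(\xi,y)\in C\}$ is its slice at $\xi$. Finally,
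\[
k(q)=(1+q^2)^{-(m+2)/2}\le(1+q^2)^{-3/2}.
\]

\subsection{Organization of Paper}
Section \ref{Sdual} rewrites the weight in forms suited to the critical and ballistic scalings. Sections \ref{S1}--\ref{S4} prove the four theorems in order, and Section \ref{Send} lists open questions. The quoted results and two auxiliary lemmas are in Appendix \ref{App}.

\section{Duality and the Rescaled Weight}\label{Sdual}

Parametrize the sphere by $\theta=(q,\om)/\sqrt{1+q^2}$. Since $H_K$ is homogeneous and $\int_0^\infty qk(q)\dd q=1/m$, we get
\begin{equation}\label{W}
W(K_t)-X^1_t=m\int_\R k(q)\big(\av{H_{K_t}(q,\om)}-q_+X^1_t\big)\dd q .
\end{equation}
The integrand is nonnegative, because $0,X_t\in K_t$ and $\av\om=0$.

\paragraph{Critical scaling.} Let $N=t^{1/5}$, $x=t^{-3/5}X^1_{\bullet t}$ and $y=t^{-2/5}X^\perp_{\bullet t}$, and let $C$ be the hull of the path $(x,y)$. Under $P_0$, this path has the law of $(N^{-1/2}B^1,N^{1/2}B^\perp)$. Put $G_C(p)=\av{H_C(p,\om)}$. For $h=\nu+at^{-2/5}$, the substitution $q=p/N$ in \eqref{W} gives
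\begin{equation}\label{crit}
\Gamma_t=\exp\big(-N[bV_N(x,C)-ax(1)]\big),\qquad V_N(x,C)=\int_\R k(p/N)\big(G_C(p)-p_+x(1)\big)\dd p .
\end{equation}

\paragraph{Ballistic scaling.} Let $h>\nu$ and $n=v\sqrt t$. For $p\ge0$ define
\begin{equation}\label{M}
M_n(p,\om;B)=\max_{0\le s\le1}\Big(\om\cdot B^\perp_s-ps-\frac pnB^1_s\Big)\ge0,
\end{equation}
and put
\[
A_n(B)=\int_0^\infty k(p/n)\av{M_n(p,\om;B)}\dd p,\qquad U_n(B)=A_n(B)+A_n(\widehat B).
\]

\begin{prop}\label{Pdual}
Let $\zeta_n=E[e^{-\ga U_n}]$ and $\mathrm d\mu_n=\zeta_n^{-1}e^{-\ga U_n}\dd P$. Then $Z_t=e^{v^2t/2}\zeta_n$, and $\mu_n$ is the law of $(X_{\bullet t}-vt\bullet e)/\sqrt t$ under $Q_t$.
\end{prop}

\begin{proof}
Girsanov's theorem turns the factor $e^{vX^1_t}$ into $e^{v^2t/2}$ and a drift. So we may take $X_{st}=\sqrt t(B_s+nse)$, with the remaining weight $\exp(-\nu(W(K_t)-X^1_t))$. With $q=-p/n$, the part $q<0$ of \eqref{W} equals $(m/v)A_n(B)$. For $q>0$ the bracket in \eqref{W} is $\av{\max_s(q,\om)\cdot(X_{st}-X_t)}$. With $q=p/n$ and $\om\mapsto-\om$, this part equals $(m/v)A_n(\widehat B)$.
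\end{proof}

The reversal here is the duality of \cite[Section 2]{Pan18}. Indexing a concave majorant by its slopes, as in \eqref{M}, goes back to Groeneboom \cite{Gro83}. Note that $U_n$ is convex and Lipschitz, and is invariant under reversal and under $B^\perp\mapsto-B^\perp$.

\section{Proof of Theorem \ref{T1}}\label{S1}

\paragraph{The minimizer.} Since $\Phi\ge\lambda+(\nu-h)W$, a minimizer exists by Blaschke's selection theorem and (E2). The functional $\Phi-\lambda$ is linear under Minkowski combinations. So if $K,K'$ are minimizers, then $\lambda(\frac12K+\frac12K')\ge\frac12\lambda(K)+\frac12\lambda(K')$. By (E4) and strict convexity of $u\mapsto u^{-2}$, the bodies are homothetic and have equal eigenvalues. Hence they are translates.

It follows that $K_*$, centered at its centroid, has all the rotational symmetries of $\Phi$. For $h=0$ it is a ball. For $h>0$ its face in direction $e$ is a ball of some radius $r\ge0$. Suppose $r>0$, and take the hull of $K_*$ with the point at height $\de$ above the center of this face. Then $\lambda$ does not increase, $H(e)$ increases by $\de$, and $W$ increases by at most $\int(\de\theta^1-r|\theta^\perp|)_+\dd\sigma=o(\de)$. This contradicts minimality, so $r=0$. The same holds in direction $-e$.

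\paragraph{Convergence.} Let $N=t^{1/3}$. The pair $(K,z)=t^{-1/3}(K_t,X_t)$ is the hull and endpoint of a Brownian motion run for time $N$, and $\Gamma_t=\exp(-N[\nu W(K)-hz^1])$. We apply Lemma \ref{Lap} to the measures $E_0[\Gamma_t;(K,z)\in\cdot\,]$ on the space of pairs with $0,z\in K$, taking
\[
J(K,z)=\lambda(K)+\nu W(K)-hz^1 .
\]
We have $J(K,z)\ge\Phi(K)$. For $h>0$, equality holds exactly when $0$ and $z$ are extreme in the directions $-e$ and $e$. Thus $\min J=\Phi(K_*)$, and the minimizers are those in the theorem.

Condition (i) holds because $\nu W(K)-hz^1\ge(\nu-h)\operatorname{diam}K$. For (ii), a hull within $\de$ of $K_0$ lies in $K_0^\de$, so (E1) and (E2) apply. For (iii), translate $K_*$ so that $0$ is an interior point within $\de$ of the extreme point in direction $-e$. Ask the path to stay in $K_*$ and to end within $\de$ of the opposite extreme point. By (E1), $\liminf N^{-1}\log Z_t\ge-\Phi(K_*)-2h\de$. \qed

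\section{Proof of Theorem \ref{T2}}\label{S2}

Let $\mathcal E$ be the space of pairs $(x,C)$ in which $x$ is a continuous real path on $[0,1]$ starting at $0$, and $C\ni0$ is a compact convex set whose projection on the first axis is $x([0,1])$. On $\mathcal E$ the integrand in \eqref{crit} is nonnegative. Each $V_N$ is continuous, and
\[
V_N\uparrow V(x,C):=\int_\R\big(G_C(p)-p_+x(1)\big)\dd p\qquad(N\to\infty).
\]
We apply Lemma \ref{Lap} to the measures $E_0[\Gamma_t;(x,C)\in\cdot\,]$, with
\[
J(x,C)=\frac12\int_0^1x'(s)^2\dd s+\int_0^1\lambda\big(C[x(s)]\big)\dd s+bV(x,C)-ax(1).
\]
We set $J=\infty$ unless $x$ is absolutely continuous.

\subsection{Upper bound}

For condition (i), let $N\ge1$. By Cauchy--Schwarz,
\[
E_0[\Gamma_t;(x,C)\in\mathcal A]\le e^{a^2N}E_0[e^{-2NbV_1};(x,C)\in\mathcal A]^{1/2}.
\]
By Schilder's theorem there is, for each $L$, a compact set $\mathcal K$ with $P_0(x\notin\mathcal K)\le e^{-LN}$ for large $N$. For $(\xi,y)\in C$ and $|p|\le1$ we have $G_C(p)-p_+x(1)\ge c|y|-2\|x\|$, where $c=\av{(\om^1)_+}>0$. Hence $\{x\in\mathcal K,\ V_1\le L\}$ is compact, and (i) follows.

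For (ii), fix $(x_0,C_0)$ and $\de>0$. Split $[0,1]$ into equal intervals $I_i\ni s_i$ on which $x_0$ oscillates by at most $\de$. If $(x,C)$ is within $\de$ of $(x_0,C_0)$, then
\[
y(s)\in C_0^{3\de}[x_0(s_i)]\subset C_0^{4\de}[x_0(s)]\qquad\text{for }s\in I_i .
\]
The paths $x$ and $y$ are independent, and $y$ is a Brownian motion run at speed $N$. By Schilder's theorem, the Markov property and (E1), the $\limsup$ of $N^{-1}$ times the logarithm of the probability of this neighborhood is at most
\[
-\inf_{\|x-x_0\|\le\de}\frac12\int_0^1x'^2\dd s-\int_0^1\lambda\big(C_0^{4\de}[x_0(s)]\big)\dd s .
\]
As $\de\downarrow0$ this tends to minus the first two terms of $J(x_0,C_0)$, by lower semicontinuity, (E2) and monotone convergence. In the weight we use $V_N\ge V_{N_0}$ for $N\ge N_0$ and the continuity of $V_{N_0}$, and finally let $N_0\to\infty$. This proves (ii).

\subsection{The variational problem}

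\begin{lem}\label{LF}
The function $F$ has a unique minimizer $\rho$. It is the unique solution of
\[
T(\rho)+2j^{-2}\rho^3\sqrt{2ba_-}=1 .
\]
\end{lem}

\begin{proof}
The integral $T(\vr)$ is finite, since its integrand is $O((\vr-r)^{-3/4})$ near $r=\vr$. The substitution $r=\vr u$ shows that $T(\vr)/\vr$ is continuous and nondecreasing. So $T$ increases strictly from $0$ to $\infty$. We have $\sg_r(r)=\sqrt{2a_-/b}$ and $\partial_\vr\sg_\vr=j^2/(b\vr^3\sv_\vr\sg_\vr)$. Fubini's theorem then gives
\[
F'(\vr)=j^2\vr^{-3}(T(\vr)-1)+2\sqrt{2ba_-},
\]
which changes sign exactly once.
\end{proof}

\begin{prop}\label{Pvar}
The minimum of $J$ is $F(\rho)$, and it is attained only at $(x_*,C_*)$.
\end{prop}

\begin{proof}
Suppose $J(x,C)<\infty$, and put $\ell=x(1)$ and $[\xi_-,\xi_+]=x([0,1])$.

\medskip\noindent\textbf{1. Reduction to a profile.} Define $r(\xi)=\inf_p(G_C(p)-p\xi)$ on $[\xi_-,\xi_+]$. This function is nonnegative, concave and continuous. By Fenchel duality, $G_C(p)=\max_\xi(p\xi+r(\xi))$. Letting $p\to\pm\infty$, we see that $V<\infty$ forces $\xi_-=0$, $\xi_+=\ell$ and $r(0)=r(\ell)=0$. The integrand of $V$ then equals $\int_0^\ell(r'+p)_+\dd\xi$ for $p<0$, and $\int_0^\ell(r'+p)_-\dd\xi$ for $p>0$. Hence
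\[
V(x,C)=\frac12\int_0^\ell r'(\xi)^2\dd\xi .
\]
Also $H_C(p,\om)\ge p\xi+H_{C[\xi]}(\om)$, so $\av{H_{C[\xi]}}\le r(\xi)$. By (E3),
\begin{equation}\label{FK}
\lambda(C[\xi])\ge\frac{j^2}{2r(\xi)^2},
\end{equation}
with equality only if the slice is a ball of radius $r(\xi)$. In particular $\vr:=\max r>0$.

\medskip\noindent\textbf{2. Completing squares.} Write $\sv=\sv_\vr$ and $\sg=\sg_\vr$. Then
\begin{align*}
\frac{x'^2}2+\frac{j^2}{2r(x)^2}&=\frac{j^2}{2\vr^2}-\frac{a_+^2}2+x'\sv(r(x))+\frac12\big(x'-\sv(r(x))\big)^2,\\
\sv(r)-a+\frac b2r'^2&=b\,\sg(r)|r'|+\frac b2\big(|r'|-\sg(r)\big)^2 .
\end{align*}
Both $x'$ and $\sv(r(x))$ are square integrable. By truncating $\sv$ we get $\int_0^1x'\sv(r(x))\dd s=\int_0^\ell\sv(r)\dd\xi$. By concavity of $r$, we have $\int_0^\ell\sg(r)|r'|\dd\xi=2\int_0^\vr\sg\dd r$. Integrating the first identity in $s$ and the second in $\xi$ yields
\[
J(x,C)\ge F(\vr)\ge F(\rho).
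\]
Equality holds throughout if and only if $\vr=\rho$ and, almost everywhere, $x'=\sv(r(x))$, $|r'|=\sg(r)$, and \eqref{FK} is an equality at $\xi=x(s)$. The pair $(x_*,C_*)$ satisfies these conditions. Its profile is concave because $\sg$ is decreasing.

\medskip\noindent\textbf{3. Uniqueness of the path and profile.} The equation $|r'|=\sg(r)$ determines the rising and falling parts of $r$. The path $x$ is nondecreasing and needs time $T/2$ to cross each of them. It spends the remaining time $1-T$ on $\{r=\rho\}$, moving at speed $a_+$. By Lemma \ref{LF}, $a_+(1-T)=0$, so this set is a single point. Hence $x=x_*$, and $r$ is the profile of $C_*$.

\medskip\noindent\textbf{4. The slices are centered.} Since $x$ is absolutely continuous, almost every slice is a ball of radius $r(\xi)$. The functions $\xi\mapsto H_{C[\xi]}(\om)$ are concave. So on $(0,\ell)$ we have $H_{C[\xi]}(\om)=r(\xi)+\om\cdot c(\xi)$, with $c$ locally Lipschitz. Let $r$ and $c$ be differentiable at $\xi$, and take $p=-r'(\xi)$. Then $G_C(p)=p\xi+r(\xi)$. The inequality $H_C(p,\om)\ge p\xi+H_{C[\xi]}(\om)$ is therefore an equality on average, and hence for every $\om$. Thus $\xi$ maximizes $p\xi+r(\xi)+\om\cdot c(\xi)$ for every $\om$, which gives $c'(\xi)=0$. So $c$ is constant. Since $r(0)=0$ and $0\in C$, we have $C[0]=\{0\}$. Therefore $c=0$ and $C=C_*$.
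\end{proof}

\subsection{Lower bound}

The tips need care, because $V_N$ charges a flat end of radius $\de$ an amount of order $N\de$. Fix $L>0$, put $R_N=\max(R,N^{-2})$, and consider the event
\[
\mathcal A=\big\{|y(s)|\le R_N(s)\ \text{ and }\ |x(s)-x_*(s)|\le LR_N(s)/N\ \text{ for all }s\big\}.
\]
Since $\sv_\rho(r)\sg_\rho(r)=O(r^{-3/2})$, we have
\[
\int_0^1R_N'^2\dd s=2\int_{N^{-2}}^\rho\sv_\rho\sg_\rho\dd r=O(N).
\]
Apply Lemma \ref{tube} to $B^\perp$ with radius $N^{-1/2}R_N$. Apply it also to $B^1$ with radius $LN^{-1/2}R_N$, after shifting by $N^{1/2}x_*$ with (G2). This gives
\begin{equation}\label{PA}
\liminf\frac1N\log P_0(\mathcal A)\ge-\frac12\int_0^1x_*'^2\dd s-\Big(\frac{j^2}2+\frac{\pi^2}{8L^2}\Big)\int_0^1\frac{\mathrm ds}{R^2}.
\end{equation}
The integrals are finite by Proposition \ref{Pvar}.

Put $D(p)=G_{C_*}(p)-p_+x_*(1)$, so that $D\ge0$ and $\int D=V(x_*,C_*)$. Let $c_p=1+L|p|/N$. On $\mathcal A$,
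\[
px(s)+\om\cdot y(s)\le px_*(s)+c_p(R(s)+N^{-2}),\qquad p_+x(1)\ge p_+x_*(1)-c_pN^{-2}.
\]
Hence
\[
V_N(x,C)\le\int_\R k(p/N)\,c_pD(p/c_p)\dd p+2N^{-2}\int_\R k(p/N)\,c_p\dd p .
\]
The last term is $O(1/N)$. In the first term substitute $u=p/c_p$, so that $\mathrm dp=c_p^2\dd u$. It becomes
\[
\int_{|u|<N/L}k(p/N)\,c_p^3\,D(u)\dd u .
\]
The factor $k(p/N)c_p^3$ is at most $\sup_qk(q)(1+L|q|)^3<\infty$, and it tends to $1$ for fixed $u$. By dominated convergence, $V_N\le V(x_*,C_*)+o(1)$ uniformly on $\mathcal A$. Combine this with \eqref{crit} and \eqref{PA}, and let $L\to\infty$. We obtain
\[
\liminf N^{-1}\log Z_t\ge-J(x_*,C_*).
\]
This is condition (iii). Lemma \ref{Lap} and Proposition \ref{Pvar} now give the limit theorem.

\subsection{The case $a=0$}

Put $r=\rho\sqrt z$, so that $\sv_\rho=(j/\rho)\sqrt{(1-z)/z}$. On the first half of the path,
\[
\mathrm ds=\frac{\mathrm dr}{\sv_\rho\sg_\rho}=\frac12\sqrt{\frac b2}\,\frac{\rho^{5/2}}{j^{3/2}}\,z^{1/4}(1-z)^{-3/4}\dd z,\qquad\mathrm dx_*=\sv_\rho\dd s,\qquad b\,\sg_\rho\dd r=2\sv_\rho^2\dd s .
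\]
The first two relations give the parametrization. Let $\mathrm B$ denote the beta function. The equation $T=1$ and the value $\mathrm B(\frac54,\frac14)=\Gamma(\frac14)^2/(2\sqrt\pi)$ determine $\rho$. Next, $x_*(1)=(j/\rho)\,\mathrm B(\frac34,\frac34)/\mathrm B(\frac54,\frac14)$, and $\mathrm B(\frac34,\frac34)\mathrm B(\frac54,\frac14)=2\pi$. Finally $\int_0^1\sv_\rho^2\dd s=j^2/\rho^2$, so $F(\rho)=j^2/(2\rho^2)+2j^2/\rho^2$. \qed

\section{Proof of Theorem \ref{T3}}\label{S3}

By Proposition \ref{Pdual} we must find the limit of $\mu_n$. The energy $U_n$ is typically of order $\log n$, and its divergence comes from the two ends of the path. We use convexity to get tightness, and then show that the ends are forgotten.

\subsection{Tightness}

\begin{lem}\label{Ltight}
The family $(\mu_n)$ is tight as $n\to\infty$. Every limit $\mu$ satisfies $\mu[\operatorname{diam}B(I)]\le c\sqrt{|I|}$ for all intervals $I$, where $c$ depends only on $d$.
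\end{lem}

\begin{proof}
By symmetry, the mean path of $\mu_n$ has the form $\beta_n(\bullet)e$. Apply (G1) to $|B_s-B_{s'}|^4$ and to $\operatorname{diam}B(I)$. With Kolmogorov's criterion and Fatou's lemma, this proves both claims once we know that $\|\beta_n\|\to0$.

The maximum in \eqref{M} is almost surely attained at a unique time $\tau=\tau(p,\om)$. Let $\widehat\tau$ be the corresponding time for $\widehat B$. Gaussian integration by parts in the direction $\varphi e$, with $\varphi=\min(\bullet,s)$, gives
\[
\beta_n(s)=\ga\int_0^\infty k(p/n)\frac pn\,\mu_n\big[\av{\varphi(\tau)+\widehat\varphi(\widehat\tau)}\big]\dd p .
\]
Both $\varphi(s')$ and $\widehat\varphi(s')$ lie in $[0,s']$. By invariance under reversal,
\begin{equation}\label{mean}
0\le\beta_n(s)\le2\ga\int_0^\infty k(p/n)\frac pn\av{\mu_n[\tau]}\dd p .
\end{equation}
Put $u=(-p/n,\om)$. Since $M_n\ge0$, $u^1\le0$ and $\beta_n\ge0$,
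\[
\frac{p\tau}2\le u\cdot B_\tau-\frac{p\tau}2\le\max_s\Big(u\cdot(B_s-\beta_n(s)e)-\frac{ps}2\Big).
\]
The right side is a convex function of the centered path. By (G1) and (G3), $\mu_n[\tau]\le\min(1,2|u|^2/p^2)$. Since $k(p/n)|u|^2\le(1+p^2/n^2)^{-1/2}$, inequality \eqref{mean} gives $\|\beta_n\|=O(n^{-1}\log n)$.
\end{proof}

\subsection{The Gibbs property}\label{Sgibbs}

Fix $0<\de<1/2$. Split a path into its ends and its middle,
\[
\eta=\big(B|_{[0,\de]},\widehat B|_{[0,\de]}\big),\qquad\chi=(B_{\de+s}-B_\de:0\le s\le1-2\de).
\]
These determine the path and are independent under $P$. Let $|\eta|$ be the larger of the diameters of the two ends. Let $M_n^\de$ be the maximum in \eqref{M} restricted to $s\le\de$. For $n\le\infty$, with $1/\infty=0$, define
\[
U_n^\de(B)=\sum_{B'\in\{B,\widehat B\}}\int_0^\infty k(p/n)\av{(M_n-M_n^\de)(p,\om;B')}\dd p\ \ge0 .
\]
We omit the subscript when $n=\infty$. For finite $n$, the difference $U_n-U_n^\de$ depends only on $\eta$. So under $\mu_n$ the conditional law of $\chi$ given $\eta$ is
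\begin{equation}\label{DLR}
z_n(\eta)^{-1}e^{-\ga U_n^\de(\eta,\chi)}P(\mathrm d\chi),\qquad z_n(\eta)=\int e^{-\ga U_n^\de(\eta,\chi)}P(\mathrm d\chi)\in(0,1].
\end{equation}

Suppose that $\|B\|,\|\widehat B\|\le L$ and $n,p\ge2L/\de$. Then the expression maximized in \eqref{M} is nonpositive for $s\ge\de$, so $M_n=M_n^\de$. It follows that $U^\de$ is finite and continuous, and that $U_n^\de\to U^\de$ uniformly on bounded sets. By dominated convergence, $z_n$ and the kernels \eqref{DLR} converge uniformly on bounded sets of $\eta$, and their limits are continuous in $\eta$.

\begin{definition}
A probability measure on continuous paths from $0$ is \emph{Gibbs} if, for every $\de$, the conditional law of $\chi$ given $\eta$ is \eqref{DLR} with $n=\infty$. It is \emph{tempered} if the variables $|\eta|/\sqrt\de$, $0<\de<1/2$, form a tight family.
\end{definition}

By the preceding paragraph and Lemma \ref{Ltight}, every limit of $\mu_n$ is a tempered Gibbs measure.

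\begin{prop}\label{Puniq}
There is only one tempered Gibbs measure.
\end{prop}

The proof follows the classical principle that a bounded boundary energy implies uniqueness \cite{BLP79}. Here the logarithms of the distances to the two ends play the role of space.

\begin{proof}
\textbf{1. Two tempered Gibbs measures are not mutually singular.} Put $p_0=\de^{-1/2}$. Let $B^0$ be the path with middle $\chi$ and constant ends. It is within $2|\eta|$ of $B$, and the same holds for the reversed paths. Define
\[
D(\chi)=\int_0^{p_0}\av{M(p,\om;B^0)+M(p,\om;\widehat{B^0})}\dd p .
\]
Since $0\le M^\de\le|\eta|$, the part $p\le p_0$ of $U^\de$ differs from $D$ by at most $6p_0|\eta|$.

For $p>p_0$ put $\widetilde M=\max_s(\om\cdot\chi^\perp_s-ps)$. Since $M^\de\ge0$,
\[
0\le M-M^\de\le(2|\eta|-p\de+\widetilde M)_+\le(2|\eta|-p\de/2)_++(\widetilde M-p\de/2)_+ .
\]
The first term integrates in $p$ to at most $4|\eta|^2/\de$. Let $S(\chi)$ be the sum of $\int_{p_0}^\infty\langle(\widetilde M-p\de/2)_+\rangle\dd p$ and the same quantity for the reversal of $\chi$. If $|\eta|\le L\sqrt\de$, we conclude that
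\begin{equation}\label{sand}
-6L\le U^\de(\eta,\chi)-D(\chi)\le6L+8L^2+S(\chi).
\end{equation}

Let $\pi_\de$ be the probability measure proportional to $e^{-\ga D(\chi)}P(\mathrm d\chi)$. The function $D$ is convex and even, and $S$ is convex. By (G1) and (G3),
\[
\pi_\de[S]\le E[S]\le\int_{p_0}^\infty e^{-p^2\de}\,\frac{\mathrm dp}p=\int_1^\infty e^{-p^2}\frac{\mathrm dp}p<1 .
\]
Hence $\pi_\de(S\le2)\ge1/2$. When $|\eta|\le L\sqrt\de$, inequality \eqref{sand} shows that the conditional law of $\chi$ dominates $c_L1_{\{S\le2\}}\pi_\de$, where $c_L=\exp(-\ga(12L+8L^2+2))$.

Given two tempered Gibbs measures, choose $L$ so that $|\eta|\le L\sqrt\de$ has probability at least $1/2$ under both, for all $\de$. Their $\chi$-marginals then dominate a common measure of mass $c_L/4$, for every $\de$. As $\de\downarrow0$, the $\sigma$-algebras generated by $\chi$ increase and generate the Borel $\sigma$-algebra. So the two measures are not mutually singular.

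\medskip\noindent\textbf{2. Uniqueness.} Suppose $\mu\ne\mu'$ are tempered Gibbs measures. For each $\de$ they have the same conditional kernel. So $(\mu-\mu')_\pm$ is obtained by applying this kernel to the positive or negative part of the difference of the $\eta$-marginals. After normalization, these two measures are Gibbs. They are dominated by multiples of $\mu$ and $\mu'$, and so are tempered. They are mutually singular, contradicting step 1.
\end{proof}

Thus $\mu_n$ converges to the unique tempered Gibbs measure $\mu$. The energy $U^\de$ does not involve $B^1$. So under $\mu$, for every $\de$, the process $\chi^1$ is a Brownian motion independent of $(\eta,\chi^\perp)$. Letting $\de\downarrow0$ shows that $B^1$ is a Brownian motion independent of $B^\perp$. We define $Y^\ga$ to be $B^\perp$ under $\mu$.

\subsection{Singularity and non-Gaussianity}

It suffices to prove that $\mu$ is singular to $P$ and is not Gaussian. Fix a unit vector $e'\perp e$. Let $g$ be a tent function in direction $e'$, with height $L$ at time $s_0$, which vanishes outside $[\de,1-\de]$. Let $c_g$ be its Cameron--Martin density, so that $P(\mathcal A+g)=E[c_g;\mathcal A]$. As $g$ is piecewise linear, $c_g$ is defined for every path. The Gibbs property gives
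\begin{equation}\label{shift}
\mu(\mathcal A+g)=\mu\big[c_g\,e^{-\ga(U^\de(B+g)-U^\de(B))};\mathcal A\big].
\end{equation}
Put $\Delta_g=U^\de(B+g)+U^\de(B-g)-2U^\de(B)$. The terms $M^\de$ cancel, and by convexity each $(p,\om)$ contributes a nonnegative amount. Moreover,
\[
M(p,\om;B+g)+M(p,\om;B-g)\ge L|\om\cdot e'|-|B_{s_0}|-ps_0 .
\]
So, with $c_0=\av{|\om\cdot e'|}>0$ and any $p_1>0$,
\begin{equation}\label{Delta}
\Delta_g\ge\int_{p_1}^{2p_1}\big(c_0L-|B_{s_0}|-ps_0-2\av{M(p,\om;B)}\big)\dd p .
\end{equation}

\paragraph{Singularity.} Let $f$ be the density of the absolutely continuous part of $\mu$ with respect to $P$. Shifts by $\pm g$ preserve $P$-null sets, so \eqref{shift} implies
\[
f(B+g)f(B-g)=f(B)^2e^{-\ga\Delta_g}\qquad P\text{-a.s.}
\]
Take the symmetric tent $g_\ep$ on $[\ep,3\ep]$ with height $L'\sqrt\ep$. Its Cameron--Martin norm does not depend on $\ep$, so the laws of $B\pm g_\ep$ are uniformly absolutely continuous with respect to $P$. Also $\|g_\ep\|\to0$. Approximating $f$ in probability by continuous functions shows that $f(B\pm g_\ep)\to f(B)$ in $P$-probability. Hence $\Delta_{g_\ep}\to0$ in probability on $\{f>0\}$.

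On the other hand, \eqref{Delta} with $p_1=\ep^{-1/2}$ and (G3) give $\Delta_{g_\ep}\ge c_0L'-\xi_\ep$. Here $\xi_\ep\ge0$ has mean bounded independently of $\ep$ and $L'$. Thus $P(f>0)\le\sup_\ep P(\xi_\ep\ge c_0L'-1)$, which tends to $0$ as $L'\to\infty$.

\paragraph{Non-Gaussianity.} Let $g$ be the symmetric tent of height $1$ on $[\frac25,\frac35]$, and let $\de=\frac15$. Suppose $\mu$ is Gaussian. Then \eqref{shift} and the Cameron--Martin theorem for $\mu$ give a constant $c$ such that $\Delta_{ug}=cu^2$, $\mu$-almost surely, for each real $u$.

Consider the event that the hulls of $B^\perp([\frac15,\frac25])$ and $B^\perp([\frac35,\frac45])$ both contain the $1$-neighborhood of $B^\perp([\frac25,\frac35])$. It depends only on $\chi$ and has positive Wiener probability, so it has positive $\mu$-probability. On this event, adding $\pm g$ changes none of the maxima, so $\Delta_g=0$. Hence $c=0$. But \eqref{Delta} shows that $\Delta_{ug}\to\infty$ as $u\to\infty$ for every path, a contradiction. \qed

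\section{Proof of Theorem \ref{T4}}\label{S4}

\subsection{Regular variation}

Fix $c>0$ and $\de<\min(1,c^2)/2$. Consider the model with parameter $n$ on the time interval $[0,c^2]$ in place of $[0,1]$. Denote its Gibbs measure by $\mu_n'$ and its normalizer in \eqref{DLR} by $z_n'$. Brownian scaling turns it into the model on $[0,1]$ with parameter $cn$. So its partition function is $\zeta_{cn}$, and $\mu_n'$ converges weakly.

The two models have the same reference law for $\eta$ and the same end energy $\mathcal H_n(\eta)=U_n-U_n^\de$. Therefore
\[
\zeta_{cn}\,\mu_n'[z_n(\eta)]=E\big[e^{-\ga\mathcal H_n(\eta)}z_n(\eta)z_n'(\eta)\big]=\zeta_n\,\mu_n[z_n'(\eta)].
\]
The functions $z_n,z_n'$ are bounded by $1$ and converge uniformly on bounded sets to positive continuous functions. Hence $\zeta_{cn}/\zeta_n$ has a limit in $(0,\infty)$ for every $c$. By the characterization theorem \cite[Theorem 1.4.1]{BGT}, $\zeta_n$ is regularly varying. Call its index $-2\kappa(\ga)$. Proposition \ref{Pdual} now gives the formula for $Z_t$. By H\"older's inequality, $\kappa$ is concave.

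\subsection{Upper bounds on $\kappa$}

By (G3), $E[M_n]\le\min(|u|,|u|^2/(2p))$, where $|u|^2=1+p^2/n^2$. So $E[U_n]\le\log n+O(1)$, and Jensen's inequality gives $\kappa\le\ga/2$.

Now fix $\alpha>0$ and $0<\ep<1$, and put $f(s)=\alpha\max(\min(s,1-s),n^{-2})^{1/2}$. By Lemma \ref{tube}, the event that $|B^\perp|\le f$ has probability at least a constant times $(n^2)^{-j^2/\alpha^2-\alpha^2/4}$. Independently, with probability at least $1-2e^{-2}$, both $-B^1_s$ and $-\widehat B^1_s$ stay below $\ep ns+1/(\ep n)$. On these events, for both $B$ and $\widehat B$,
\[
M_n\le\min\Big(\alpha,\frac{\alpha^2}{4(1-\ep)p}\Big)+\frac{2\alpha}n+\frac p{\ep n^2}.
\]
Hence $U_n\le\frac{\alpha^2}{4(1-\ep)}\log n^2+O(1)$. Letting $\ep\to0$ gives $\kappa\le j^2/\alpha^2+(\ga+1)\alpha^2/4$. The minimum over $\alpha$ is $j\sqrt{\ga+1}$.

\subsection{Lower bound on $\kappa$}

Fix $0<\theta<1$ and put
\[
\alpha=(4j^2/\ga)^{1/4},\qquad s_i=\theta^i/2,\qquad p_i=\frac\alpha{2\sqrt{s_i}},\qquad w_i=\av{\max_{s_{i+1}\le s\le s_i}\om\cdot B^\perp_s}.
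\]
Since $\av\om=0$, each $w_i$ depends only on the increments in its own time block. So the variables $w_i/\sqrt{s_i}$ are independent copies of $\sqrt{1-\theta}\,w$, where $w=\av{\max_{s\le1}\om\cdot B^\perp_s}$. Those built from $\widehat B$ are further independent copies.

We use the indices $i\ge0$ with $s_i\ge n^{-2\theta}$. Their number is $\theta\log n^2/\log(1/\theta)+O(1)$. For all these $i$ we have $\max_{s\le s_i}B^1_s\le n(\theta^{-1}-1)s_i$, and likewise for $\widehat B$, outside an event whose probability is smaller than any power of $n$. Then, for large $n$ and $p\in[p_i,p_{i+1}]$,
\[
k(p/n)\av{M_n}\ge\theta\big(w_i-p_{i+1}s_i/\theta\big)_+ .
\]
Integrating in $p$ shows that $\ga U_n$ dominates a sum of independent copies, two for each index, of
\[
\Psi=j\sqrt\ga\;\theta(\theta^{-1/2}-1)\big(r-\tfrac12\theta^{-3/2}\big)_+,\qquad r=\sqrt{1-\theta}\,w/\alpha .
\]
Since $w$ is unbounded, it follows that
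\begin{equation}\label{klow}
\kappa(\ga)\ge-\frac{2\theta}{\log(1/\theta)}\log E[e^{-\Psi}]>0 .
\end{equation}

The compact convex sets $D\ni0$ in $\R^m$ with $\av{H_D}\le1$ form a compact family. Covering it by small neighborhoods and using (E1), (E3) and scaling, we get $P(w\le\ep)\le\exp(-(1+o(1))j^2/(2\ep^2))$ as $\ep\to0$. So for fixed $r_0>0$, as $\ga\to\infty$,
\[
P(r\le r_0)\le\exp\big(-(1+o(1))\,j\sqrt\ga\,(1-\theta)/(4r_0^2)\big).
\]
Splitting the values of $r$ into finitely many intervals in \eqref{klow} yields
\[
\liminf_{\ga\to\infty}\frac{\kappa(\ga)}{j\sqrt\ga}\ge\frac{2\theta}{\log(1/\theta)}\min_{r>0}\Big[\theta(\theta^{-1/2}-1)\big(r-\tfrac12\theta^{-3/2}\big)_++\frac{1-\theta}{4r^2}\Big].
\]
As $\theta\uparrow1$, the right side tends to $\min_r[(r-\frac12)_++1/(2r^2)]=1$. Thus $\kappa\sim j\sqrt\ga$. A positive, concave and unbounded function with $\kappa(0+)=0$ is an increasing bijection of $(0,\infty)$. \qed

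\section{Concluding remarks}\label{Send}

All our results concern scaled penalization. We have not proved that $Q_t$ converges on a fixed time interval. In the critical phase this would describe the path inside the tip of the spindle, and it needs finer asymptotics for $Z_t$ than Theorem \ref{T2} provides. Other open questions are the fluctuations around $(x_*,C_*)$, the convergence of the slowly varying factor in Theorem \ref{T4}, and the exact value of $\kappa$.

One can also replace $\sigma$ by an anisotropic measure. We expect the exponent $3/5$ to persist when this measure has a smooth positive density, and to change when it has atoms orthogonal to the direction of motion.

\appendix
\section{Appendix}\label{App}

\subsection{Dirichlet eigenvalues}

Let $D,D'$ be compact convex sets. For (E1) see \cite{Szn98}, and for Urysohn's inequality and the other facts from convex geometry see \cite{Schn}.

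\begin{itemize}
\item[(E1)] If $D$ has nonempty interior, then $T^{-1}\log\sup_zP_z(X([0,T])\subset D)\to-\lambda(D)$ as $T\to\infty$. The limit is the same if the starting point is a fixed interior point and $X_T$ is required to lie in a fixed nonempty open subset of $D$.
\item[(E2)] The map $\lambda$ is continuous with values in $(0,\infty]$. This follows from monotonicity and scaling.
\item[(E3)] If $D\subset\R^m$ and $\av{H_D}=w>0$, then $\lambda(D)\ge j^2/(2w^2)$, with equality only for balls of radius $w$. This combines the Faber--Krahn and Urysohn inequalities.
\item[(E4)] If $D,D'$ have nonempty interiors, then $\lambda(\frac12D+\frac12D')^{-1/2}\ge\frac12\lambda(D)^{-1/2}+\frac12\lambda(D')^{-1/2}$ \cite{BL76}. Equality holds only if they are homothetic \cite{Col05}.
\end{itemize}

\subsection{Gaussian inequalities}

\begin{itemize}
\item[(G1)] (Harg\'e \cite{Har04}.) Let $V$ be a convex Lipschitz path functional, and let $\mu$ be the probability measure proportional to $e^{-V}P$, with mean path $\beta$. Then $\mu[f(B-\beta)]\le E[f(B)]$ for every continuous convex $f$ of polynomial growth. This follows from the finite-dimensional statement by polygonal approximation.
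\item[(G2)] Let $\mathcal A$ be a closed symmetric convex set of paths. Then $P(B+g\in\mathcal A)\le P(B\in\mathcal A)$ for every continuous $g$ \cite{And55}. If $g$ is in the Cameron--Martin space, then also $P(B-g\in\mathcal A)\ge e^{-\frac12\int|g'|^2}P(B\in\mathcal A)$, by the Cameron--Martin formula and Jensen's inequality.
\item[(G3)] For Brownian motion on $[0,\infty)$ and $p>0$, the variable $\sup_s(u\cdot B_s-ps)$ is exponential with mean $|u|^2/(2p)$. Also $E[\max_{s\le1}u\cdot B_s]\le|u|$.
\end{itemize}

The next bound is of the type studied by Novikov \cite{Nov79}.

\begin{lem}\label{tube}
Let $\mathsf B$ be a Brownian motion in $\R^l$ started at $0$, and let $\lambda_l$ be the eigenvalue of the unit ball. Let $f:[0,1]\to(0,\infty)$ be Lipschitz with $f(0)=f(1)$. Then
\[
P\big(|\mathsf B_s|\le f(s)\text{ for all }s\le1\big)\ge\exp\Big(-\lambda_l\int_0^1f^{-2}\dd s-\frac12\int_0^1f'^2\dd s\Big).
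\]
\end{lem}

\begin{proof}
Let $\phi$ be the $L^2$-normalized ground state of the unit ball. Let $\xi$ be the stationary diffusion with drift $\nabla\log\phi$. It has marginal density $\phi^2$ and never leaves the ball. The process $f(s)\,\xi(\int_0^sf^{-2})$ stays in the tube, and it is a Brownian motion plus the drift $f'\xi+f^{-1}\nabla\log\phi(\xi)$. Its entropy relative to Brownian motion with the same initial law is at most
\[
\frac12\int_0^1E\big|f'\xi+f^{-1}\nabla\log\phi(\xi)\big|^2\dd s\le\frac12\int_0^1f'^2\dd s+\lambda_l\int_0^1f^{-2}\dd s .
\]
Here we used $\int|\nabla\phi|^2=2\lambda_l$, and the cross term vanishes because it is a constant multiple of $\int f'/f=0$. Jensen's inequality gives the claim for this random starting point. By (G2), starting at $0$ can only increase the probability.
\end{proof}

\subsection{Convergence lemma}

This is a standard form of the Laplace principle.

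\begin{lem}\label{Lap}
Let $\mathcal M_N$ be finite measures on a metric space $\mathcal E$, and let $J:\mathcal E\to(-\infty,\infty]$ have a finite minimum $J_*$. Assume the following.
\begin{itemize}
\item[(i)] For each $L$ there is a compact set $\mathcal K$ with $\limsup N^{-1}\log\mathcal M_N(\mathcal K^c)\le-L$.
\item[(ii)] For each $z$, $\lim_{\de\downarrow0}\limsup_NN^{-1}\log\mathcal M_N(\{z':\operatorname{dist}(z,z')\le\de\})\le-J(z)$.
\item[(iii)] $\liminf N^{-1}\log\mathcal M_N(\mathcal E)\ge-J_*$.
\end{itemize}
Then $N^{-1}\log\mathcal M_N(\mathcal E)\to-J_*$. If $\mathcal A$ is closed and contains no minimizer of $J$, then $\mathcal M_N(\mathcal A)/\mathcal M_N(\mathcal E)$ decays exponentially in $N$.
\end{lem}

\begin{proof}
Take $L>J_*$ in (i). By (ii), the set $\mathcal A\cap\mathcal K$ is covered by finitely many balls, each with exponential rate strictly below $-J_*$. Likewise, for any $\ep>0$, the set $\mathcal K$ is covered by finitely many balls with rate at most $-J_*+\ep$. Now use (iii).
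\end{proof}

\end{document}
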